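\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}^2}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\wM}{\widetilde{M}}
\DeclareMathOperator{\IDiam}{IDiam}
\DeclareMathOperator{\EDiam}{EDiam}

\begin{document}

\title{\textbf{A short proof that extrinsic and intrinsic \\ filling diameters differ}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Bridson and Riley showed that the intrinsic diameter function of a finitely presented group, or of the universal cover of a closed Riemannian manifold, can outgrow the extrinsic one by any prescribed polynomial factor. We give a short, self-contained proof. For each $k\geq 2$ we amalgamate two copies of $F_2\times F_2$ and four nilpotent groups along cyclic subgroups, and obtain a group with extrinsic diameter $\preceq n^k$ and intrinsic diameter $\succeq n^{k^2/2}$. The upper bound comes from contracting loops in products of trees. The lower bound comes from an explicit permutation action, and requires no analysis of van~Kampen diagrams.

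\medskip
\noindent{\footnotesize\textbf{Mathematics Subject Classification:} 20F65, 53C23, 20F10 \\
\emph{Key words and phrases:} isodiametric function, extrinsic diameter, filling disc}
\end{abstract}

\section{Introduction and preliminaries}

Let $M$ be a closed connected Riemannian manifold and $c$ a loop in its universal cover $\wM$. By a \emph{disc-filling} of $c$ we mean a continuous map $f:\D\to\wM$ that traces out $c$ monotonically on $\partial\D$. Its \emph{extrinsic diameter} $\EDiam(f)$ is the diameter of the set $f(\D)$. Its \emph{intrinsic diameter} is
\[
\IDiam(f) \ := \ \sup_{a,b\in\D}\ \inf\{\,\mathrm{length}(f\circ p) \mid p \text{ is a path in $\D$ from $a$ to $b$}\,\}.
\]
Taking the infimum over fillings of $c$, and then the supremum over loops $c$ of length at most $\ell$, gives functions $\EDiam_{\wM}(\ell)\leq\IDiam_{\wM}(\ell)$. The purpose of this article is to give a simple proof of the following theorem of Bridson and Riley \cite{BR}.

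\begin{thm}\label{manifolds}
Given $\alpha>0$, one can find $\beta>0$ and a closed connected Riemannian manifold $M$ with $\EDiam_{\wM}(\ell)\preceq \ell^{\beta}$ and $\IDiam_{\wM}(\ell)\succeq \ell^{\alpha+\beta}$.
\end{thm}

[Here $\phi\preceq\psi$ means that $\phi(\ell)\leq C\psi(C\ell+C)+C\ell+C$ for some $C>0$ and all $\ell$, with arguments rounded down where necessary. We write $\phi\asymp\psi$ if each is at most a constant multiple of the other. Implied constants depend only on the presentation or manifold under discussion.]

\medskip

The work takes place in groups. Fix a finite presentation $\PP$ of a group $\Gamma$. We write $\ell(w)$ for the length of a word, $|g|$ for the word length of $g\in\Gamma$, and $[g,h]$ for $ghg^{-1}h^{-1}$. A word $w$ is \emph{null-homotopic} if it represents $1$, or equivalently if it is freely equal to a word
\begin{equation}\label{product}
u_1r_1u_1^{-1}\ u_2r_2u_2^{-1}\ \cdots\ u_Nr_Nu_N^{-1}
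\end{equation}
in which each $r_i$ is a relator or the inverse of one. Let $\IDiam_\PP(w)$ be the least $r$ for which this can be arranged with $\ell(u_i)\leq r$ for all $i$. Let $\EDiam_\PP(w)$ be the least $r$ for which it can be arranged with every prefix of \eqref{product} representing an element of length at most $r$. Maximising over null-homotopic words of length at most $n$ defines $\IDiam_\PP(n)$ and $\EDiam_\PP(n)$. Up to linear error, these are the diameters of optimal van~Kampen diagrams, measured in the diagram and in the Cayley graph respectively.

We need only two of the four comparisons that make up \cite[Theorem~1.2]{BR}, and we prove them directly.

\begin{prop}\label{translation}
If $\PP$ is a finite presentation of $\pi_1M$, then $\EDiam_{\wM}\preceq\EDiam_\PP$ and $\IDiam_\PP\preceq\IDiam_{\wM}$.
\end{prop}

Our main result is the following.

\begin{thm}\label{main}
For each integer $k\geq2$, the finite presentation $\PP_k$ of Section~\ref{groups} satisfies
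\[
\EDiam_{\PP_k}(n)\ \preceq\ n^{k}\qquad\text{and}\qquad \IDiam_{\PP_k}(n)\ \succeq\ n^{k^2/2}.
\]
\end{thm}

Given $\alpha$, choose $k$ with $k^2/2\geq\alpha+k$ and put $\beta=k$. This gives the group-theoretic form of the Bridson--Riley theorem, \cite[Theorem~1.3]{BR}. Theorem~\ref{manifolds} then follows from Proposition~\ref{translation}, on taking for $M$ any closed connected smooth manifold whose fundamental group is presented by $\PP_k$. (Such manifolds exist in dimension $4$.)

The examples in \cite[Theorem~7.3]{BR} depend on integers $m>k>1$ and have upper and lower exponents $\max\{1+m/k,\,k\}$ and $m/3$. The presentation $\PP_{\lceil\sqrt m\,\rceil}$ satisfies both of those bounds, so nothing is lost quantitatively. We do not address the question, raised in \cite{BR}, of whether the gap can be exponential.

\subsection{A sketch of the proof of Theorem~\ref{main}}

In $F_2\times F_2$ there are elements $t,c_1,c_2,c_3$ with $t^m=c_1^mc_2^{-m}c_3^m$ for all $m$. We make each of $c_1,c_2,c_3$ central in its own nilpotent group of class $k$, so that $t^m$ acquires length about $m^{1/k}$. A second copy of $F_2\times F_2$, together with a nilpotent group of class $k^2$, supplies a word $w$ of length about $m^{1/k^2}$ whose natural filling has a $2$-cell at $t^m$. That cell is only about $\ell(w)^k$ from the identity, which accounts for the upper bound.

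To show that $\IDiam(w)\geq R$, it is enough to let the generators act on a set so that $w$ moves a base point, while the relators fix all points fewer than $R$ steps from it. We first build an action in which the relators hold in that range, but $t^{2R^2}$ carries the base point out of it. We then arrange for one further relator to fail at that distant point. The word $w$, with $m=2R^2$, detects the failure.

The two-stage plan is due to Bridson and Riley: force fillings to reach a high power of $t$, and provide shortcuts to that power that cannot be exploited intrinsically. Our word $w$ is a stripped-down form of theirs, which goes back to \cite{Bridson}. They too use $\Z^d\rtimes\Z$ to create distortion, and cut loops along amalgamated subgroups for the upper bound. What we change is the source of the shortcuts and the method for the lower bound. This removes the need for their asymmetric HNN extension, corridor analysis and surgery on diagrams.

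The identity for $t^m$ is one of the Dicks--Leary relations \cite{DL} for the kernel of a map $F_2\times F_2\to\Z$. That such relations can only be filled far from the kernel is the phenomenon behind \cite{BB}. Testing intrinsic diameter on an action is a reformulation of its known description by folded graphs and coset enumeration; see \cite[Section~2]{Birget}. The particular action we use is modelled on the lamplighter group.

\subsection{The organisation of this article}

Section~\ref{riemannian} contains the proof of Proposition~\ref{translation}. The groups are defined in Section~\ref{groups}, and Theorem~\ref{main} is proved in Section~\ref{proof}. No result of \cite{BR} is used.

\section{Riemannian versus combinatorial diameter}\label{riemannian}

Let $B(r)$ be the largest subcomplex of the Cayley $2$-complex of $\PP$ whose vertices have length at most $r$. We identify a null-homotopic word $w$ with the edge-loop at $1$ that it labels. The usual presentation of the fundamental group of a $2$-complex shows that $\EDiam_\PP(w)\leq r$ if $w$ contracts in $B(r)$. Conversely, $w$ contracts in $B(\EDiam_\PP(w)+\ell(w))$.

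Suppose now that $\Gamma=\pi_1M$, and fix $o\in\wM$. As $\wM$ is simply connected, there is an equivariant map $\iota$ from the Cayley $2$-complex to $\wM$ that sends $g$ to $go$ and edges to geodesic segments. The set $\iota(B(r))$ has diameter $O(r+1)$.

\subsection{Extrinsic diameter}

Divide a loop $c$ of length at most $\ell$ into at most $\ell+1$ arcs of length at most $1$, and join each division point by a geodesic to a nearest point of $\Gamma o$. Consecutive points so obtained are joined by images of edge-paths of bounded length. After a translation, we thus have a null-homotopic word $w$ of length $O(\ell+1)$ and a ring of quadrilaterals of bounded perimeter between $c$ and $\iota(w)$.

Each quadrilateral contracts in a set of bounded diameter. Indeed, up to translation they all lie in one finite connected subcomplex of a triangulation of $\wM$, and the finitely generated fundamental group of this subcomplex dies in a larger finite subcomplex. Adding the image of a contraction of $w$, we obtain a filling of $c$ of extrinsic diameter $O(\EDiam_\PP(w)+\ell+1)$. Hence $\EDiam_{\wM}\preceq\EDiam_\PP$.

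\subsection{Intrinsic diameter}

Let $w$ be null-homotopic of length $n\geq1$, so that $\iota(w)$ has length $O(n)$. Let $f$ be a disc-filling of $\iota(w)$ with $\delta:=\IDiam(f)<\infty$. It suffices to show that $\IDiam_\PP(w)=O(n+\delta)$.

Cover $M$ by open balls $U_1,\dots,U_q$ so small that the components of their preimages in $\wM$ have diameter at most $1$. Fix $\varepsilon>0$ such that every subset of $M$ of diameter at most $3\varepsilon$ lies in some $U_i$. Mark $n$ points on $\partial\D$ corresponding to the vertices of $w$, the first being $\star$. Triangulate $\D$ so that the marked points are vertices and the image of each triangle has diameter at most $\varepsilon$.

We grow a spanning tree $T$ in stages, giving each vertex $v$ a label $g_v\in\Gamma$ with $g_vo$ a bounded distance from $f(v)$. Let $T_0$ be the boundary circuit from $\star$ with its last edge removed, and label each of its vertices by the vertex of $w$ most recently reached. At stage $s\geq1$, for as long as possible, add an edge that has exactly one end in the current tree and whose image in $M$ lies in $U_s$ (subscript modulo $q$). Call the result $T_s$. A vertex added at this stage maps into a component of the preimage of $U_s$, and we choose its label to depend only on that component. So along any path in the tree leading away from $\star$, the label changes at most $n$ times in $T_0$ and at most once in each later stage.

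We claim that all vertices are reached in $O(\delta+1)$ stages. If a connected subcomplex maps into some $U_i$ and has a vertex in $T_s$, then all its vertices lie in $T_{s+q}$. Now any vertex is joined to $\star$ by a path whose image has length less than $\delta+1$. Divide this path into $O(\delta+1)$ arcs with images of length at most $\varepsilon$. The triangles meeting one arc form a connected subcomplex that maps into some $U_i$, and the subcomplexes for consecutive arcs share a triangle. The claim follows.

Write the letters of $w$ on the boundary edges that arrive at marked points, and the empty word on the other boundary edges. On each interior edge $vv'$ write a shortest word for $g_v^{-1}g_{v'}$. These words have bounded length, so each triangle reads one of finitely many null-homotopic words. Simple paths in $T$ from $\star$ read words of length $O(n+\delta)$.

The fundamental group of the $1$-skeleton is generated by the loops that run out along $T$, around one triangle, and back. (The edges outside $T$ are dual to a tree; induct from its leaves.) So $w$ is freely a product of conjugates of the triangle words by words of length $O(n+\delta)$. Fixing an expression \eqref{product} for each triangle word gives $\IDiam_\PP(w)=O(n+\delta)$. This completes the proof of Proposition~\ref{translation}. \qed

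\section{The groups for Theorem~\ref{main}}\label{groups}

\subsection{The nilpotent groups $N_d$}

For $d\geq2$ let $N_d=\Z^d\rtimes\langle s\rangle$, where $\Z^d$ is the additive group of $\Z[X]/(X^d)$ and $s$ acts as multiplication by $1+X$. We present it with generators $s$ and $a_i=X^{i-1}$ $(1\leq i\leq d)$, and relations
\[
[a_i,a_j]=1,\qquad sa_is^{-1}=a_ia_{i+1},\qquad s^{-1}a_is=a_ia_{i+1}^{-1}a_{i+2}\cdots a_d^{\pm1},
\]
where $a_{d+1}$ is the empty word. The last family is redundant but convenient. The letter $z:=a_d$ is central. The following facts are classical (cf.\ \cite{Gromov, GHR}); we include a proof for completeness.

\begin{lemma}\label{nilpotent}
In $N_d$ we have $|z^m|\asymp|m|^{1/d}$, and for $r\geq1$ every edge-loop in $B(r)$ contracts in $B(O(r))$.
\end{lemma}

\begin{proof}
For an integer $r\geq 1$, let $Q(r)$ be the set of elements $a_1^{m_1}\cdots a_d^{m_d}s^h$ with $|m_i|\leq r^i$ and with \emph{height} $h$ satisfying $|h|\leq r$. For every $h\in\Z$, the coefficient of $X^j$ in $(1+X)^h$ is at most $|h|^j$ in absolute value. So reading $a_j^{\pm1}$ at a height between $-r$ and $r$ changes $m_i$ by at most $r^{i-j}$, and not at all if $i<j$. Hence $Q(r)$ contains all elements of length at most $r$.

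Conversely, elements of $Q(r)$ have length $O(r)$. For if $|h_1|,\dots,|h_i|\leq r$, then
\[
h_1\prod_{j=2}^{i}\bigl((1+X)^{h_j}-1\bigr)\ =\ h_1\cdots h_i\,X^{i-1}+\text{higher terms}
\]
is an iterated commutator of $a_1^{h_1}$ with $s^{h_2},\dots,s^{h_i}$. It therefore has length $O(r)$ and lies in $Q(O(r))$. By expansion in base $r$, an integer of size $O(r^i)$ is a sum of boundedly many such products $h_1\cdots h_i$. So we can clear $m_1,\dots,m_d$ in turn, at a cost of $O(r)$ each. The estimate for $|z^m|$ follows.

Given a loop in $B(r)$, use the relations involving $s$ to push each of its $a_i$-edges to height $0$, one level at a time. After $h\leq r$ pushes, the edge has become a path with at most $h^{j-i}$ letters $a_j$ for each $j\geq i$. So by the first paragraph the homotopy stays in $Q(O(r))$. The $s$-edges now cancel. What remains is a loop in $\Z^d$, which contracts in the smallest coordinate box containing it, and thus within $Q(O(r))$.
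\end{proof}

\subsection{The groups $\Phi_k$ and $G_k$}

Take two direct products of free groups,
\[
A\ =\ F(x_1,x_2)\times F(y_1,y_2),\qquad\quad A'\ =\ F(t,\sigma)\times F(t',\tau),
\]
each presented with its four commutator relations. Give $A$ four extra generators and $A'$ one, with the defining relations
\[
t=x_1y_1,\quad c_1=x_1y_2,\quad c_2=x_2y_2,\quad c_3=x_2y_1,\qquad\text{and}\qquad b=t't^{-1}.
\]
For all $m\in\Z$ we have, in $A$,
\begin{equation}\label{shortcut}
t^m\ =\ (x_1^my_2^m)\,(y_2^{-m}x_2^{-m})\,(x_2^my_1^m)\ =\ c_1^m\,c_2^{-m}\,c_3^m.
\end{equation}

Let $\Phi_k$ be obtained by amalgamating three copies of $N_k$ with $A$, the letter $z$ of the $l$th copy being identified with $c_l$. Define
\[
G_k\ :=\ \Phi_k\ast_{\langle t\rangle}A'\ast_{\langle b\rangle}N_{k^2},
\]
where $b$ is identified with the letter $z$ of $N_{k^2}$. Thus $G_k$ is a tree of six \emph{pieces}: $A$, $A'$ and four nilpotent groups. The edges of the tree correspond to the five \emph{shared letters} $b,t,c_1,c_2,c_3$. These have infinite order in the pieces that contain them, so the pieces embed in $G_k$. Let $\PP_k$ be the union of the six presentations. From now on $|\cdot|$ is word length in $G_k$.

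\begin{lemma}\label{lengths}
The nilpotent pieces are isometrically embedded in $G_k$. Moreover $|b^m|\asymp|m|^{1/k^2}$, and $|c^m|\asymp|m|^{1/k}$ for $c\in\{t,c_1,c_2,c_3\}$.
\end{lemma}

\begin{proof}
There is a homomorphism $G_k\to N_k$ that is the identity on each of the three copies, sends $x_1,x_2,t,t'$ to $z$, and kills $y_1,y_2,\sigma,\tau$ and $N_{k^2}$. There is a retraction $G_k\to N_{k^2}$ that sends $t'$ to $b$ and kills $\sigma,\tau$ and $\Phi_k$. Neither map increases word length. This proves the first assertion and, by Lemma~\ref{nilpotent}, the lower bounds. The upper bounds follow from Lemma~\ref{nilpotent} and \eqref{shortcut}.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\subsection{The upper bound on $\EDiam_{\PP_k}(n)$}

A \emph{polygon} is an edge-loop divided at \emph{corners} into \emph{sides}, each of which is a single edge or is labelled by a power of a shared letter. The \emph{span} of a side is the distance in $G_k$ between its ends, and the \emph{perimeter} of a polygon is the sum of the spans. A null-homotopic word $w$ of length $n\geq 1$ is a polygon of perimeter $n$.

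\begin{lemma}\label{cut}
The loop $w$ can be cut along diagonals into polygons of perimeter at most $n$, each of which has its corners on $w$ and uses the letters of only one piece.
\end{lemma}

\begin{proof}
Consider a polygon in the letters of a subtree with at least two pieces. The group of this subtree splits as $H_1\ast_{\langle c\rangle}H_2$, where $H_1$ and $H_2$ come from smaller subtrees and share only the letter $c$. By induction on the number of pieces, it is enough to cut the polygon into polygons that each use only the letters of $H_1$ or only those of $H_2$.

If it is not already of this kind, group its sides cyclically into arcs that use the letters of $H_1$ and of $H_2$ alternately, each arc containing a side that is not a power of $c$. An alternating product of elements of $H_1\smallsetminus\langle c\rangle$ and $H_2\smallsetminus\langle c\rangle$ is never trivial, by the normal form theorem for amalgams \cite[Theorem~IV.2.6]{LS}. So some arc represents a power of $c$. Join its ends by a diagonal labelled by that power. By the triangle inequality, neither of the two resulting polygons has larger perimeter than the original. Each has fewer sides that are not powers of $c$, so the process terminates.
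\end{proof}

It now suffices to contract each of these polygons $\Pi$ within distance $O(n^k)$ of one of its corners. Translate that corner to $1$.

Suppose first that $\Pi$ lies in a nilpotent piece. Its corners have length at most $n$, so by Lemma~\ref{lengths} all its vertices have length $O(n)$, both in $G_k$ and in the piece. By Lemma~\ref{nilpotent}, $\Pi$ contracts in $B(O(n))$.

Now suppose that $\Pi$ lies in $A$ or $A'$. Push each edge labelled by an extra generator across its defining triangle, so that $\Pi$ lies in the product of the Cayley trees of the two free factors. Then $\Pi$ contracts in $T_1\times T_2$, where the subtrees $T_1$ and $T_2$ are its projections. We claim that a side of span $\ell$ projects, in each factor, to a segment that stays within distance $O(\ell^k)$ of its initial point in the metric of $G_k$. This is clear for single edges, and the other sides are covered by Lemma~\ref{lengths}.
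\begin{itemize}
\item For a side $c^m$ with $c\in\{t,c_1,c_2,c_3\}$ we have $|m|=O(\ell^k)$, and each projection has at most $|m|$ edges.
\item For a side $b^m$ we have $|m|=O(\ell^{k^2})$, and the projections are labelled $t^{-m}$ and $(t')^m$. If $|j|\leq|m|$, then $t^j$ and $(t')^j=b^jt^j$ have length $O(|m|^{1/k})=O(\ell^k)$.
\end{itemize}
The spans sum to at most $n$, so their $k$th powers sum to at most $n^k$. Hence the vertices of $T_1$ and $T_2$, and therefore those of $T_1\times T_2$, have length $O(n^k)$.

Thus $w$ contracts in $B(O(n^k))$, and $\EDiam_{\PP_k}(n)\preceq n^k$. \qed

\subsection{The lower bound on $\IDiam_{\PP_k}(n)$}

Fix an integer $R\geq1$. To say that some letters \emph{act} on a set will mean that the free group on those letters acts on the right. No relations are assumed to hold.

\begin{lemma}\label{test}
Suppose the generators of a presentation $\PP$ act on a set with base point $o$, and that every relator fixes $o\cdot u$ for every word $u$ with $\ell(u)<R$. If a null-homotopic word $w$ moves $o$, then $\IDiam_\PP(w)\geq R$.
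\end{lemma}

\begin{proof}
A product \eqref{product} with all $\ell(u_i)<R$ fixes $o$, since each factor does.
\end{proof}

\begin{lemma}\label{lamps}
The letters of $\Phi_k$ act on a set $Y$ with base point $o$ so that, for every word $u$ with $\ell(u)<R$, the point $o\cdot u$ is fixed by all relators of $\Phi_k$ and is different from $o\cdot t^{2R^2}$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of \emph{states} $(i,j,\kappa,\lambda)$, where $i,j,\kappa\in\Z$ and $\lambda:\Z\to\{0,1\}$. Think of $\lambda$ as a row of lamps, of $i$ and $j$ as the positions of a reader and a writer, and of $\kappa$ as a counter. Define permutations of $\Omega$ as follows.
\begin{center}
\begin{tabular}{ll}
$x_1$: & add $\lambda(i-R)-\lambda(i+R)$ to $\kappa$, then increase $i$ by $1$;\\
$x_2$: & increase $i$ by $1$;\\
$y_1$: & switch the lamp $\lambda(j)$, then increase $j$ by $1$;\\
$y_2$: & increase $j$ by $1$.
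\end{tabular}
\end{center}
Let $t,c_1,c_2,c_3$ act by their defining words; they all preserve $i-j$. The only relator of $A$ that acts non-trivially is $[x_1,y_1]$. It fixes every state with $|i-j|\neq R$, since there $x_1$ does not read the lamp that $y_1$ switches.

The letters $c_2$ and $c_3$ do not change $\kappa$. The letter $c_1$ does not change $\lambda$, so for $m>0$ the amount that $c_1^m$ adds to $\kappa$ telescopes:
\[
\sum_{p=i}^{i+m-1}\bigl(\lambda(p-R)-\lambda(p+R)\bigr)\ =\ \sum_{p=i-R}^{i+R-1}\bigl(\lambda(p)-\lambda(p+m)\bigr).
\]
Hence every power of $c_1$, $c_2$ or $c_3$ changes $\kappa$ by at most $2R$.

To bring in the nilpotent pieces, choose a set $E$ of coset representatives for $\langle z\rangle$ in $N_k$ and put $Y=\Omega\times E$. The letters of $A$ act on the first coordinate. An element $g$ of the $l$th copy of $N_k$ acts by
\[
(\omega,e)\cdot g\ =\ (\omega\cdot c_l^m,\ e'),\qquad\text{where } eg=z^me' \text{ and } e'\in E.
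\]
This is an action of the group $N_k$. Since $z$ is central, it acts exactly as $c_l$ does. So all the letters of $\Phi_k$ now act, and each changes $i-j$ by at most $1$ and $\kappa$ by at most $2R$.

Let $o$ be a point whose state is $(0,0,0,0)$. If $\ell(u)<R$, then $o\cdot u$ has $|i-j|<R$, so all relators fix it. It also has $|\kappa|\leq2R(R-1)$. On the other hand, for $m\geq0$ the point $o\cdot t^m$ has $i=j=m$, with exactly the lamps $0,\dots,m-1$ lit. The next application of $t$ therefore adds $1$ to $\kappa$ if $m\geq R$, and $0$ otherwise. So $o\cdot t^{2R^2}$ has $\kappa=2R^2-R>2R(R-1)$.
\end{proof}

Put $m=2R^2$. Let $v$ be a shortest word for $b^{-m}$ in the letters of $N_{k^2}$, and define
\[
w\ :=\ [\,v\sigma v^{-1},\ \tau\,].
\]
By Lemma~\ref{nilpotent}, $\ell(w)=O(R^{2/k^2})$. In $G_k$ we have $v=t^m(t')^{-m}$, so $v\sigma v^{-1}=t^m\sigma t^{-m}$, which commutes with $\tau$. Thus $w$ is null-homotopic.

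Take $Y$ and $o$ from Lemma~\ref{lamps}, and choose non-commuting elements $\xi,\eta$ of the symmetric group $S_3$. We make the generators of $\PP_k$ act on
\[
Y\times N_{k^2}\times S_3 .
\]
The letters of $\Phi_k$ act on the first coordinate, those of $N_{k^2}$ act on the second by right multiplication, and $t'$ acts as $bt$. Consider the following two lines in $Y\times N_{k^2}$:
\[
L_\sigma=\{\,(o\cdot t^p,\ b^{\,p-m})\mid p\in\Z\,\},\qquad\quad L_\tau=\{\,(o\cdot t^p,\ 1)\mid p\in\Z\,\}.
\]
Let $\sigma$ multiply the third coordinate on the right by $\xi$ if the first two form a point of $L_\sigma$, and do nothing otherwise. Define $\tau$ in the same way, using $\eta$ and $L_\tau$.

The relators of $N_{k^2}$, the relator defining $b$, and $[t,t']$ act trivially. So do $[\sigma,t']$ and $[t,\tau]$, because $t'$ preserves $L_\sigma$ and $t$ preserves $L_\tau$. The two lines meet only at $(o\cdot t^m,1)$, so $[\sigma,\tau]$ fixes every point whose first coordinate is not $o\cdot t^m$. Each generator acts on the first coordinate either trivially or as a letter of $\Phi_k$. By Lemma~\ref{lamps}, then, every relator of $\PP_k$ fixes $(o,1,1)\cdot u$ whenever $\ell(u)<R$.

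However, $(o,b^{-m})\in L_\sigma$ and $(o,1)\in L_\tau$, so
\[
(o,1,1)\cdot w\ =\ (o,1,[\xi,\eta])\ \neq\ (o,1,1).
\]
Lemma~\ref{test} gives $\IDiam_{\PP_k}(w)\geq R$. Since $R$ was arbitrary and $\ell(w)=O(R^{2/k^2})$, we conclude that $\IDiam_{\PP_k}(n)\succeq n^{k^2/2}$. This completes the proof of Theorem~\ref{main}, and with it that of Theorem~\ref{manifolds}. \qed

\begin{thebibliography}{9}

\bibitem{BB} M.~Bestvina and N.~Brady, Morse theory and finiteness properties of groups, \emph{Invent. Math.} \textbf{129} (1997), 445--470.

\bibitem{Birget} J.-C.~Birget, Functions on groups and computational complexity, \emph{Internat. J. Algebra Comput.} \textbf{14} (2004), 409--429; arXiv:math/0202124.

\bibitem{Bridson} M.~R.~Bridson, Asymptotic cones and polynomial isoperimetric inequalities, \emph{Topology} \textbf{38} (1999), 543--554.

\bibitem{BR} M.~R.~Bridson and T.~R.~Riley, Extrinsic versus intrinsic diameter for Riemannian filling-discs and van~Kampen diagrams, \emph{J. Differential Geom.} \textbf{82} (2009), 115--154; arXiv:math/0511004.

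\bibitem{DL} W.~Dicks and I.~J.~Leary, Presentations for subgroups of Artin groups, \emph{Proc. Amer. Math. Soc.} \textbf{127} (1999), 343--348.

\bibitem{GHR} S.~M.~Gersten, D.~F.~Holt and T.~R.~Riley, Isoperimetric inequalities for nilpotent groups, \emph{Geom. Funct. Anal.} \textbf{13} (2003), 795--814.

\bibitem{Gromov} M.~Gromov, \emph{Asymptotic invariants of infinite groups}, London Math. Soc. Lecture Note Ser. 182, Cambridge University Press, 1993.

\bibitem{LS} R.~C.~Lyndon and P.~E.~Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\end{thebibliography}

\end{document}
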